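\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\sv}{\overline{\psi}}
\newcommand{\ka}{\kappa}
\newcommand{\x}{\mathbf{x}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A spectral solution of the ruin problem on the positive orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avram, Palmowski and Pistorius found a spectral formula for the joint ruin probability of two insurance companies that share exponential claims in fixed proportions. We treat any number of companies and any spectrally positive L\'evy claim process under the net profit condition. The ruin probability and the Laplace transform of the ruin time are given by nested contour integrals, which reduce to a single integral for two companies. If the jumps have a completely monotone density, the formula becomes a finite sum plus a real integral, as in the exponential case. Conversely, for two companies, a real representation with a positive spectral measure exists for all premium rates only if the jumps are completely monotone.
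\end{abstract}

\section{A ruin problem for $n$ companies}

Several companies share one stream of claims. Company $i$ pays the fraction $\delta_i>0$ of each claim, collects premium at rate $c_i$ and starts with capital $u_i\ge0$. Its reserve, divided by $\delta_i$, is
\[
X_i(t)=x_i+p_it-S(t),\qquad x_i=u_i/\delta_i,\quad p_i=c_i/\delta_i .
\]
The claim process $S$ is any non-deterministic L\'evy process without negative jumps. Our only assumption is the net profit condition $m_i:=p_i-\rho>0$, where $\rho=E[S(1)]$. The Laplace exponent of $p_it-S(t)$ is then
\begin{equation}\label{kappa}
\ka_i(\theta)=m_i\theta+\frac{\sigma^2}{2}\theta^2+\int_0^\infty(e^{-\theta y}-1+\theta y)\,\Pi(dy),\qquad \Re\theta\ge0,
\end{equation}
where $\Pi$ is the L\'evy measure of $S$. Let $\tau=\inf\{t\ge0:\min_iX_i(t)<0\}$. We compute
\[
\sv(\x,s)=1-E\big[e^{-s\tau}\mathbf 1_{\{\tau<\infty\}}\big],\qquad s\ge0,
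\]
and in particular the survival probability $\sv(\x)=\sv(\x,0)$. For company $i$ alone these quantities are written $\sv_i(x,s)$ and $\sv_i(x)$.

\medskip
{\bf Reduction to a concave barrier.} As in \cite{APP1}, $\tau$ is the first passage time of $S$ over $b(t)=\min_i(x_i+p_it)$. A company whose line does not coincide with $b$ on some interval can be discarded. We number the remaining ones so that $p_1>\dots>p_n$, and assume $n\ge2$. Then $b$ follows line $k$ between the times $T_{k-1}$ and $T_k$, where
\[
T_0=0,\qquad T_k=\frac{x_{k+1}-x_k}{p_k-p_{k+1}}\quad(1\le k<n),\qquad T_n=\infty .
\]
We put $t_k=T_k-T_{k-1}>0$.

\medskip
{\bf Known results.} For $n=2$ and Poisson arrivals of exponential claims, Theorem 2 of \cite{APP1} writes $\sv(\x)$ as a sum of exponentials plus one real integral. Two of the exponentials are present only if $\rho>p_2^2/p_1$. For two companies, a change of measure reduces the problem to finite-time ruin probabilities when the claims are exponential \cite{APP2,BTW}, or phase-type with real Lundberg roots \cite{BPTW}. Michna \cite{Mi} gives multiple integrals of the densities of $S(t)$ when these exist, and \cite{BCR} derives the transform of the ruin time in a compound Poisson model. For general $n$, the Laplace transform of $\sv(\x)$ in the reserves is known from queueing theory \cite{DDR,BBRW}. For a single L\'evy process with completely monotone jumps of both signs, Kwa\'snicki \cite{Kw2} obtains eigenfunction expansions on the half-line. His general pointwise formulas need sector and growth conditions on the exponent, which we do not impose.

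\medskip
Section \ref{s:prob} reduces the problem to a recursion. In Section \ref{s:contour} we solve it for every $S$, $n$ and $s$ (Theorem \ref{T1}). In Section \ref{s:real} we extend the real spectral formula of \cite{APP1} to all completely monotone jumps, again for every $n$ and $s$ (Theorem \ref{T2}). Section \ref{s:conv} contains the converse (Theorem \ref{T3}). The lemmas are proved in the Appendix.

\section{Probabilistic recursion}\label{s:prob}

Write $\widehat h(\theta)=\int_0^\infty e^{-\theta x}h(x)\,dx$, let $\Phi_i$ be the inverse of $\ka_i$ on $[0,\infty)$, and let
\[
P^i_th(x)=E\Big[h(X_i(t));\ \inf_{u\le t}X_i(u)\ge0\ \Big|\ X_i(0)=x\Big].
\]
We drop the index $i$ when only one company is involved. The letters $C$ and $\epsilon$ stand for positive constants that may change from line to line. We need three standard facts, all in \cite[Ch.~8]{Ky}.
\begin{enumerate}
\item For $q\in\C$ the scale function $W_i^{(q)}$ is the continuous function on $[0,\infty)$ with transform $1/(\ka_i(z)-q)$ for $\Re z>\Phi_i(|q|)$. It is entire in $q$, its value at $x=0$ does not depend on $q$, and $0\le W_i^{(0)}\le1/m_i$.
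\item Let $d_i=s/\Phi_i(s)$, with $d_i=m_i$ if $s=0$. Then $\sv_i(x,s)=d_iW_i^{(s)}(x)-s\int_0^xW_i^{(s)}(y)\,dy$. The transform of this function is
\begin{equation}\label{V}
V_i(\theta)=\frac{d_i-s/\theta}{\ka_i(\theta)-s}.
\end{equation}
\item (Suprun's formula.) For bounded measurable $h$, $q>0$ and $x\ge0$,
\begin{equation}\label{res}
\int_0^\infty e^{-qt}P_th(x)\,dt=W^{(q)}(x)\,\widehat h(\Phi(q))-(W^{(q)}*h)(x).
\end{equation}
\end{enumerate}
Transforming (\ref{res}) in $x$ and continuing analytically to $\Re z>0$ gives
\begin{equation}\label{res2}
\int_0^\infty e^{-qt}\,\widehat{P_th}(z)\,dt=\frac{\widehat h(\Phi(q))-\widehat h(z)}{\ka(z)-q}.
\end{equation}

\begin{Lem}\label{Lcont}
If $h$ is bounded and continuous on $[0,\infty)$, then $P_th(x)$ is continuous in each of the variables $x\ge0$ and $t>0$.
\end{Lem}

Let $e_s$ be an independent exponential time of rate $s$, with $e_0=\infty$. Define
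\begin{gather*}
f_k(x)=P\big(S(t)\le x+b(T_{k-1}+t)-b(T_{k-1})\text{ for all }t<e_s\big),\\
h_k=f_{k+1}-\sv_k(\cdot,s).
\end{gather*}
Thus $f_n=\sv_n(\cdot,s)$ and $f_1(x_1)=\sv(\x,s)$. The next result extends Proposition 1 of \cite{APP1}.

\begin{Pro}\label{Prec}
Each $f_k$ is continuous and increases to $1$, and
\begin{equation}\label{rec}
f_k=\sv_k(\cdot,s)+e^{-st_k}P^k_{t_k}h_k,\qquad 1\le k<n.
\end{equation}
Moreover, $t\mapsto e^{-st}P_t^1h_1(x)$ is nondecreasing.
\end{Pro}

{\it Proof.} The events defining $f_k(x)$ and $\sv_k(x,s)$ coincide on $\{e_s\le t_k\}$. On $\{e_s>t_k\}$ we apply the Markov property at $t_k$ and the lack of memory of $e_s$. This gives (\ref{rec}). Continuity follows from Lemma \ref{Lcont} by downward induction, and $f_k\ge\sv_n$ gives the limit $1$. Finally, increase $t_1$ while keeping $t_2,\dots,t_{n-1}$ fixed. Since $p_1>\dots>p_n$, the slope of the barrier does not decrease at any time. So $f_1(x)$ does not decrease, and the last claim follows from (\ref{rec}). \qed

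\section{Contour integrals for general claims}\label{s:contour}

We write $\int_{(\alpha)}$ for $\lim_{R\to\infty}\int_{\alpha-iR}^{\alpha+iR}$.

\begin{Thm}\label{T1}
Let $s\ge0$ and $\alpha_1>\dots>\alpha_{n-1}>0$. Starting from $F_n=V_n$, put $H_k=F_{k+1}-V_k$ and, for $\Re z>\alpha_k$,
\begin{equation}\label{Frec}
F_k(z)=V_k(z)+\frac1{2\pi i}\int_{(\alpha_k)}\frac{e^{t_k(\ka_k(\theta)-s)}\ka_k'(\theta)H_k(\theta)}{\ka_k(z)-\ka_k(\theta)}\,d\theta .
\end{equation}
These integrals converge absolutely, $F_k=\widehat f_k$, and
\begin{equation}\label{main}
\sv(\x,s)=\sv_1(x_1,s)+\frac1{2\pi i}\int_{(\alpha_1)}e^{t_1(\ka_1(\theta)-s)}\,W_1^{(\ka_1(\theta))}(x_1)\,\ka_1'(\theta)H_1(\theta)\,d\theta .
\end{equation}
With $\theta_n:=0$, the survival probability is the iterated integral
\begin{multline}\label{prod}
\sv(\x)=\frac{p_n-\rho}{(2\pi i)^{n-1}}\int_{(\alpha_1)}\!\cdots\!\int_{(\alpha_{n-1})}W_1^{(\ka_1(\theta_1))}(x_1)\\
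\times\prod_{k=1}^{n-1}\frac{e^{t_k\ka_k(\theta_k)}\,\ka_k'(\theta_k)}{\ka_{k+1}(\theta_k)-\ka_{k+1}(\theta_{k+1})}\;d\theta_{n-1}\cdots d\theta_1 .
\end{multline}
\end{Thm}

The claims may be heavy-tailed or lattice, and (\ref{prod}) involves no root of a Lundberg equation. The proof substitutes $q=\ka(\theta)$ in the inversion of (\ref{res}). Bayraktar and Nadtochiy \cite{BN} use this substitution for an upper barrier when $\sigma>0$. It works for every $S$ because $\ka$ is one-to-one on the right half-plane.

\begin{Lem}\label{Lgeo}
For $\Re z\ge0$ and $\Re\theta\ge0$,
\begin{equation}\label{univ}
|\ka(z)-\ka(\theta)|\ge m|z-\theta|,\qquad |\theta\ka'(\theta)|\le C|\ka(\theta)|,\qquad \Re\ka(\theta)\le\ka(\Re\theta).
\end{equation}
For $\alpha>0$ the curve $\Gamma_\alpha=\ka(\alpha+i\mathbb R)$ meets each horizontal line exactly once, and $\Omega_\alpha=\ka(\{\Re\theta>\alpha\})$ is the part of the plane to its right.
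\end{Lem}

Call $h$ {\em admissible} if it is real, continuous and of bounded variation on $[0,\infty)$. Then $|\widehat h(\theta)|\le C/|\theta|$ for $\Re\theta>0$. The functions $f_k$ and $h_k$ are admissible.

\begin{Lem}\label{LW}
Let $h$ be admissible, $\alpha>0$ and $x\ge0$.

(i) For $q\notin\Omega_\alpha$ we have $|W^{(q)}(x)|\le Ce^{2\alpha x}\log(2+|q|)$, with $C$ independent of $q$ and $x$. Also $(W^{(q)}*h)(x)\to0$ as $|q|\to\infty$ outside $\Omega_\alpha$.

(ii) Continue the right side of (\ref{res}) to $\overline\Omega_\alpha$ by taking $\Phi=\ka^{-1}$. It tends to $0$ as $|q|\to\infty$ in $\overline\Omega_\alpha$.
\end{Lem}

\begin{Pro}\label{Psemi}
Let $h$ be admissible, $t>0$ and $\Re z>\alpha>0$. Then, with absolute convergence,
\begin{equation}\label{semi1}
\widehat{P_th}(z)=\frac1{2\pi i}\int_{(\alpha)}\frac{e^{t\ka(\theta)}\ka'(\theta)\widehat h(\theta)}{\ka(z)-\ka(\theta)}\,d\theta .
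\end{equation}
If $u\mapsto P_uh(x)$ has bounded variation near $t$, then
\begin{equation}\label{semi2}
P_th(x)=\frac1{2\pi i}\int_{(\alpha)}e^{t\ka(\theta)}W^{(\ka(\theta))}(x)\,\ka'(\theta)\widehat h(\theta)\,d\theta .
\end{equation}
\end{Pro}

{\it Proof.} By (\ref{univ}), the integrand in (\ref{semi1}) is at most $Ce^{t\ka(\alpha)}|\theta|^{-2}$ in modulus. For real $q>\ka(\alpha)$, $q\ne\ka(z)$, the Laplace transform in $t$ of the right side is therefore
\[
\frac1{2\pi i}\int_{(\alpha)}\frac{\ka'(\theta)\widehat h(\theta)\,d\theta}{(q-\ka(\theta))(\ka(z)-\ka(\theta))}.
\]
This integrand is $O(|\theta|^{-3})$ in $\Re\theta\ge\alpha$. Since $\ka$ is one-to-one, its only poles there are $\Phi(q)$ and $z$. Closing the contour to the right gives the right side of (\ref{res2}). Both sides of (\ref{semi1}) are continuous in $t$, so they are equal.

For (\ref{semi2}), let $G(q)$ be the function in Lemma \ref{LW}(ii), and fix $a>\ka(\alpha)$. The function $u\mapsto P_uh(x)$ is bounded, and it is continuous and of bounded variation near $t$. The Laplace inversion theorem \cite[Ch.~II, \S7]{Wi} thus gives
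\[
P_th(x)=\lim_{R\to\infty}\frac1{2\pi i}\int_{a-iY}^{a+iY}e^{qt}G(q)\,dq,\qquad Y=\Im\ka(\alpha+iR).
\]
Replace the segment by the arc $\ka([\alpha-iR,\alpha+iR])$ of $\Gamma_\alpha$. The two horizontal segments that join them lie in $\overline\Omega_\alpha$. Each contributes at most $t^{-1}e^{at}\sup|G|$, which tends to $0$.

On the arc, consider the part $e^{qt}(W^{(q)}*h)(x)$ of the integrand. It is entire in $q$. By Lemma \ref{LW}(i), its integral equals the sum of the integrals along the two horizontal half-lines that run left from the ends of the arc, and these tend to $0$. What remains is the integral of $e^{qt}W^{(q)}(x)\widehat h(\Phi(q))$, and $q=\ka(\theta)$ gives (\ref{semi2}). \qed

{\it Proof of Theorem \ref{T1}.} Applying (\ref{semi1}) to (\ref{rec}) shows by downward induction that $F_k=\widehat f_k$ and $H_k=\widehat h_k$. By the monotonicity in Proposition \ref{Prec}, (\ref{semi2}) applies to $P^1_{t_1}h_1(x_1)$. This is (\ref{main}).

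For $s=0$ we have $P^k_t\sv_k=\sv_k$, so $f_k=P^k_{t_k}f_{k+1}$, and $t\mapsto P^1_tf_2(x_1)$ is monotone. Start from $\widehat f_n=m_n/\ka_n$, apply (\ref{semi1}) for $k=n-1,\dots,2$ and then (\ref{semi2}) for $k=1$. This is (\ref{prod}). \qed

\subsection{Matrix-exponential claims}

Let $S$ be compound Poisson with rate $\lambda$ and claim density $\mathbf v e^{\mathbf By}\mathbf w$, which covers all phase-type laws. Then $\ka_i(\theta)=p_i\theta-\lambda+\lambda\mathbf v(\theta-\mathbf B)^{-1}\mathbf w$. Taking Laplace transforms and a Schur complement shows that
\[
W_1^{(q)}(x)=\frac1{p_1}\left[\exp\left\{x\begin{pmatrix}(\lambda+q)/p_1&-\lambda\mathbf v/p_1\\ \mathbf w&\mathbf B\end{pmatrix}\right\}\right]_{11}.
\]
So the integrands are explicit. The contours can also be made compact.

\begin{Cor}
For these claims there is $R_0$ such that the lines $\Re\theta=\alpha_k$ in (\ref{Frec})--(\ref{prod}) can be replaced by positively oriented circles $|\theta|=R_k$, for any $R_1>\dots>R_{n-1}>R_0$. Formula (\ref{Frec}) is then read for $|z|>R_k$.
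\end{Cor}

{\it Proof.} Each $\ka_k$ is rational and equals $p_k\theta+O(1)$ at infinity. Choose $R_0$ so that on $|\theta|>R_0$ all $\ka_k$ and $V_k$ are analytic and all $\ka_k$ are one-to-one. Take $\alpha_{n-1}>R_1$. Suppose that $F_{k+1}$ is analytic and $O(1/|\theta|)$ on $|\theta|\ge R_k$, as is true of $F_n$. The integrand in (\ref{Frec}) is then analytic and $O(|\theta|^{-2})$ on $\{|\theta|\ge R_k,\ \Re\theta\le\alpha_k\}$, so the line can be replaced by the circle. The new formula continues $F_k$ to $|z|>R_k$, with $F_k=O(1/|z|)$ at infinity.

In (\ref{main}), injectivity gives $\ka_1(\theta)\notin\Omega_{\alpha_1}$ for $|\theta|\ge R_1$, $\Re\theta\le\alpha_1$. By Lemma \ref{LW}(i) the integrand is $e^{t_1p_1\theta}O(|\theta|^{-1}\log|\theta|)$ there, and Jordan's lemma applies. The same steps apply to (\ref{prod}). \qed

\section{Real spectral representation}\label{s:real}

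The jumps of $S$ are {\em completely monotone} if $\Pi$ has a density $\int_0^\infty\mu^2e^{-\mu y}N(d\mu)$ for some measure $N\ge0$ on $(0,\infty)$. Examples are mixtures of exponential claims, Pareto (Lomax) claims, and Weibull or gamma claims of shape at most $1$. The gamma, inverse Gaussian and stable processes also belong to this class, and a Brownian part is allowed. Here $\int N(d\mu)/(1+\mu)<\infty$ and
\begin{equation}\label{cm}
\ka_k(\theta)=m_k\theta+\frac{\sigma^2}2\theta^2+\int\frac{\theta^2}{\mu+\theta}\,N(d\mu),
\end{equation}
which is analytic off $(-\infty,0]$. We have $\Im\ka_k(\theta)=A_k(\theta)\Im\theta$, where
\[
A_k(\theta)=m_k+\sigma^2\Re\theta+\int\Big(1-\frac{\mu^2}{|\mu+\theta|^2}\Big)N(d\mu)\in[-\infty,\infty),\qquad\theta\in\C.
\]
At a real point where $A_k$ is finite, (\ref{cm}) converges absolutely and $A_k$ is its formal derivative. We write $\ka_k'=A_k$ at such points. Define
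\begin{align*}
\Sigma_k&=\{r>0:\ \ka_k(\theta)=-r\text{ has a root }\zeta_k(r)\text{ with }\Im\zeta_k(r)>0\},\\
\mathcal G_k&=\{\gamma>0:\ \ka_k'(-\gamma)>0,\ \ka_n(-\gamma)=s\},\\
w_k(\gamma)&=\Big(d_n+\frac s\gamma\Big)\frac{\ka_k'(-\gamma)}{\ka_n'(-\gamma)},\qquad
U_k(\theta)=\exp\sum_{j=k}^{n-1}t_j(\ka_j(\theta)-s).
\end{align*}

\begin{Thm}\label{T2}
Let the jumps be completely monotone and let $s\ge0$. Then the roots $\zeta_k(r)$ are unique, the sets $\mathcal G_k$ are finite, and
\begin{multline}\label{spec}
\sv(\x,s)=\sv_1(x_1,s)+\sum_{\gamma\in\mathcal G_1}w_1(\gamma)\,e^{-\gamma(x_n-x_1)}\,W_1^{(\ka_1(-\gamma))}(x_1)\\
-\frac1\pi\int_{\Sigma_1}e^{-(r+s)t_1}\,W_1^{(-r)}(x_1)\,\Im H_1(\zeta_1(r))\,dr .
\end{multline}
The functions $H_k=F_{k+1}-V_k$ are obtained on $\C\setminus(-\infty,0]$ from $F_n=V_n$ by the real integrations
\begin{equation}\label{Freal}
F_k(\theta)=V_k(\theta)+e^{t_k(\ka_k(\theta)-s)}H_k(\theta)-e^{-st_k}\int\frac{e^{t_k\ka_k(\theta)}-e^{-t_kr}}{\ka_k(\theta)+r}\,M_k(dr).
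\end{equation}
Here the measure $M_k$ consists of the density $-\pi^{-1}\Im H_k(\zeta_k(r))$ on $\Sigma_k$ and of an atom of mass $w_k(\gamma)U_{k+1}(-\gamma)$ at $r=-\ka_k(-\gamma)>0$ for each $\gamma\in\mathcal G_k$. All the integrals converge absolutely.
\end{Thm}

Thus there is no singular continuous part, however irregular $N$ is. The finite sum depends only on the first and the last company: a Lundberg root of the last company contributes exactly when $\ka_1'$ is positive at that root.

The proof continues $\Phi_k$ up to the negative half-line, using the set
\[
E_k=\{\theta:\ \Im\theta\ge0,\ A_k(\theta)\ge0\}.
\]
Its boundary curve is, after a rotation, the spine studied in \cite{Kw1,Kw2}. Part (i) of the next lemma is modelled on an argument of Biane \cite{Bi} in free probability. It is also related to Keilson's theorem \cite{Ke} that completely monotone service times give completely monotone busy periods.

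\begin{Lem}\label{Lspine}
(i) $\ka_k$ is a homeomorphism of $E_k$ onto $\{\Im q\ge0\}$. Its inverse extends $\Phi_k$ and is analytic in $\Im q>0$.

(ii) At every real point of $E_k$, each $\ka_j$ is differentiable relative to $E_k$, with derivative $\ka_j'$.

(iii) $|\Phi_k(q)|\le2|q|/m_k$, and $|\Phi_k(q)|\ge\epsilon|q|^{1/2}$ for large $|q|$. For each $j$, the ratio $\ka_j(\Phi_k(q))/q$ has a positive limit as $|q|\to\infty$, $\Im q\ge0$.

(iv) There are finitely many $\gamma>0$ with $-\gamma\in E_k$ and $\ka_n(-\gamma)=s$. Each has $\ka_n'(-\gamma)<0$ and $\ka_k(-\gamma)<0$.
\end{Lem}

A point of the open upper half-plane at which $\ka_k$ is real lies in $E_k$. Hence $\zeta_k(r)=\Phi_k(-r)$, which proves uniqueness. For the same reason $\ka_k=s$ has no non-real root, so $V_k$ is analytic off $(-\infty,0]$.

We prove the following statement by downward induction.
\begin{itemize}
\item[$(I_k)$] $F_k(\theta)=V_n(\theta)U_k(\theta)+\theta^{-1}J_k(\theta,\ka_n(\theta))$, where $J_k$ is entire of exponential type on $\C^2$ and real on $\mathbb R^2$. With $F_k$ extended by this formula, $F_k(\Phi_i(-r))=O(r^{-1/2})$ as $r\to\infty$, for each $i<k$.
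\end{itemize}

\begin{Lem}\label{LSt}
If $k<n$ and $(I_{k+1})$ holds, then $\int|M_k|(dr)/(1+r)<\infty$ and
\begin{equation}\label{St}
H_k(\Phi_k(q))=\int\frac{M_k(dr)}{q+r},\qquad q>0.
\end{equation}
\end{Lem}

{\it Proof of Theorem \ref{T2}.} Statement $(I_n)$ holds with $J_n=0$, by Lemma \ref{Lspine}(iii). Assume $(I_{k+1})$. For $z>0$, (\ref{St}) gives $H_k(z)=\int M_k(dr)/(\ka_k(z)+r)$. So for $h=h_k$ the right side of (\ref{res2}) is $\int M_k(dr)/[(q+r)(\ka_k(z)+r)]$. Inverting in $q$,
\begin{equation}\label{PM}
\widehat{P^k_th_k}(z)=\int\frac{e^{-rt}}{\ka_k(z)+r}\,M_k(dr).
\end{equation}
Together with (\ref{rec}) this yields (\ref{Freal}), which we rewrite as
\[
F_k=e^{t_k(\ka_k-s)}F_{k+1}+\Big(d_k-\frac s\theta\Big)\frac{1-e^{t_k(\ka_k-s)}}{\ka_k-s}-e^{-st_k}B(\ka_k),
\]
where
\[
B(w)=\int_0^{t_k}e^{(t_k-u)w}\eta(u)\,du,\qquad \eta(u)=\int e^{-ru}M_k(dr).
\]
The function $\eta$ is integrable on $(0,t_k)$ and bounded on $[t_k/2,t_k]$. Hence $B$ is entire of exponential type, and $B(w)=O(1/|\Re w|)$ as $\Re w\to-\infty$. Since $\ka_k=\ka_n+(p_k-p_n)\theta$, the function $F_k$ has the form required in $(I_k)$. The required decay follows because $\Re\ka_k(\Phi_i(-r))\le-\epsilon r$ for large $r$, by Lemma \ref{Lspine}(iii). This completes the induction.

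The negative half-line lies outside every $\Omega_\alpha$. By Lemma \ref{LW}(i), the integral $\int e^{-rt_1}W_1^{(-r)}(x)M_1(dr)$ therefore converges absolutely, is continuous in $x$, and has the transform (\ref{PM}) with $k=1$, $t=t_1$. So it equals $P^1_{t_1}h_1(x)$. Insert this in (\ref{rec}). The atom belonging to $\gamma$ acquires the factor
\[
U_1(-\gamma)=\exp\Big(-\gamma\sum_{j<n}t_j(p_j-p_n)\Big)=e^{-\gamma(x_n-x_1)},
\]
and we obtain (\ref{spec}). \qed

{\bf Finite horizon.} The theorem also gives $P(\tau>t)$ for $T_{j-1}<t\le T_j$. Take $s=0$, replace $t_j$ by $t-T_{j-1}$, start the recursion from $F_{j+1}(\theta)=1/\theta$, and omit all atoms. The proof is the same, with $f_{j+1}=1$ and without the term $V_nU_k$ in $(I_k)$.

\subsection{Two companies}

Let $n=2$, $s=0$, $\Delta=p_1-p_2$ and $T=(x_2-x_1)/\Delta$. Then $H_1=m_2/\ka_2-m_1/\ka_1$, and (\ref{spec}) reads
\begin{equation}\label{two}
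\sv(x_1,x_2)=\sv_1(x_1)-\int e^{-rT}W_1^{(-r)}(x_1)\,\nu(dr),\qquad x_2>x_1\ge0,
\end{equation}
where
\[
\nu(dr)=\sum_{\gamma\in\mathcal G_1}\frac{m_2\,\ka_1'(-\gamma)}{|\ka_2'(-\gamma)|}\,\delta_{\Delta\gamma}(dr)+\frac{m_2\Delta}{\pi}\,\frac{\Im\zeta_1(r)}{|r+\Delta\zeta_1(r)|^2}\,\mathbf 1_{\Sigma_1}(r)\,dr
\]
and $\delta_{\Delta\gamma}$ is a unit mass. The measure $\nu=-M_1$ is positive. It is finite, since (\ref{St}) gives $\int q(q+r)^{-1}\nu(dr)\le m_1$ for all $q>0$.

For exponential claims of mean $1/\mu$ arriving at rate $\lambda$, the continuous part is parametrised by $\phi\in(0,\pi)$:
\begin{gather*}
\zeta_1=-\mu+\sqrt{\lambda\mu/p_1}\,e^{i\phi},\qquad r=\lambda+p_1\mu-2\sqrt{\lambda\mu p_1}\cos\phi,\\
W_1^{(-r)}(x)=e^{x\Re\zeta_1}\,\frac{\sin(x\Im\zeta_1+\phi)}{p_1\sin\phi}.
\end{gather*}
The only Lundberg root is $\gamma_2=\mu-\lambda/p_2$, and $\ka_1'(-\gamma_2)=p_1-p_2^2/\rho$. This explains the threshold $\rho>p_2^2/p_1$. Above it, the atom contributes
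\[
-\frac{\rho}{p_2}e^{-\gamma_2x_2}+\frac{p_2}{p_1}e^{-\gamma_3x_1-\gamma_2x_2},\qquad \gamma_3=\frac\mu{p_2}\Big(\rho-\frac{p_2^2}{p_1}\Big).
\]
The substitution $r=-\Delta q$ now gives Theorem 2 of \cite{APP1}, except that the integral called $\omega$ in its arXiv version enters with a minus sign. That sign is forced by $\sv(0,x_2)\le\sv_1(0)$. For $s>0$, (\ref{spec}) with the same $\zeta_1$ and $W_1^{(-r)}$ evaluates the transform of the ruin time, which \cite{APP1} describes through a differential system.

\section{Necessity of complete monotonicity}\label{s:conv}

Outside the class of Section \ref{s:real}, the contour in Theorem \ref{T1} cannot in general be replaced by a real spectrum.

\begin{Thm}\label{T3}
Fix $p_2>\rho$.

(i) Suppose that for an unbounded set of rates $p_1$, (\ref{two}) holds with some finite positive measure $\nu$ on $[0,\infty)$, depending on $p_1$. Then the jumps of $S$ are completely monotone, and so (\ref{two}) holds for every $p_1>p_2$.

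(ii) If $S$ is compound Poisson with Erlang claims of shape $j\ge2$, then (\ref{two}) fails for every $p_1>p_2$ and every finite signed measure $\nu$ on $[0,\infty)$.
\end{Thm}

{\it Proof.} Assume (\ref{two}). Transform it in $x_1$ with $T$ fixed, using Lemma \ref{LW}(i), and let $T\downarrow0$. Since $\sv_2(x_1)\le\sv(x_1,x_2)\le\sv_2(x_2)$, we get
\[
\frac{m_2}{\ka_2(z)}=\frac{m_1}{\ka_1(z)}-\int\frac{\nu(dr)}{\ka_1(z)+r},\qquad z>0 .
\]
With $q=\ka_1(z)$ this becomes
\begin{equation}\label{conv}
\frac{m_2\,q}{\ka_2(\Phi_1(q))}=\frac{m_2\,q}{q-\Delta\Phi_1(q)}=m_1-\nu[0,\infty)+\int\frac{r\,\nu(dr)}{q+r}.
\end{equation}

(i) A complete Bernstein function is one of the form $a+a'u+\int u(\mu+u)^{-1}N(d\mu)$ with $a,a',N\ge0$. This class contains the reciprocal of every nonzero Stieltjes function and is closed under finite pointwise limits \cite[Thm.~7.3, Cor.~7.6]{SSV}. Letting $q\to\infty$ shows that the constant in (\ref{conv}) is nonnegative, so the right side is a Stieltjes function. Hence $u\mapsto\ka_2(\Phi_1(\Delta u))/u$ is a complete Bernstein function. From $\Delta u=\ka_2(\Phi_1(\Delta u))+\Delta\Phi_1(\Delta u)$ we get $0\le u-\Phi_1(\Delta u)\le\ka_2(u)/\Delta$. Letting $\Delta\to\infty$, we see that $\ka_2(u)/u$ is a complete Bernstein function. So $\ka_2$ has the form (\ref{cm}), and the claim follows from the uniqueness of $\Pi$ in (\ref{kappa}).

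(ii) By (\ref{conv}), $\Phi_1$ extends meromorphically to $\C\setminus(-\infty,0]$. There it satisfies $\ka_1(\Phi_1(q))=q$, with $\ka_1(\theta)=p_1\theta-\lambda+\lambda\mu^j(\mu+\theta)^{-j}$. So $\Phi_1$ has no poles and is real only for real $q$. As $\Phi_1'>0$ on $(0,\infty)$, we have $\Im\Phi_1>0$ in the upper half-plane. For large $|q|$, $\Phi_1$ is the branch of $\ka_1^{-1}$ at infinity, so
\[
g(q):=\Phi_1(q)-(q+\lambda)/p_1\sim-Cq^{-j}.
\]
The minimum principle gives $\Im g\ge0$ in the upper half-plane. But $\Im q^{-j}$ takes both signs along rays of that half-plane when $j\ge2$, a contradiction. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{Lcont}}
Let $X$ start at $x$ and let $\tau$ be its ruin time. By dominated convergence it suffices to show, for $t>0$, that $P(\tau=t)=0$, and that $P(\inf_{u\le t}X(u)=0)=0$ if $x>0$. Up to a null set, the first event requires $X(t)=0$ followed by immediate entry into $(-\infty,0)$. The second requires $\tau'\le t$ and $X(\tau')=0$, where $\tau'=\inf\{u:X(u)\le0\}$.

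If the paths have unbounded variation, $X(t)$ has no atoms and $0$ is regular for $(-\infty,0)$, so both events are null. If they have bounded variation, $0$ is irregular for $(-\infty,0)$, so the first event is null. In this case $\sv(0)>0$, and $P(\tau'<\infty,X(\tau')=0)\,\sv(0)$ is the jump of the continuous function $\sv$ at $x$. So the second event is null too. \qed

\subsection{Proof of Lemma \ref{Lgeo}}
We have $\ka'(\theta)=m+\sigma^2\theta+\int y(1-e^{-\theta y})\Pi(dy)$, so $\Re\ka'\ge m$ and $|\ka'(\theta)|\le C(1+|\theta|)$. Integrating along a segment gives the first bound in (\ref{univ}). The third follows from $|Ee^{\theta X}|\le Ee^{X\Re\theta}$.

For $v>0$, the real and imaginary parts of $\ka(iv)/(iv)$ add up to
\[
m+\frac{\sigma^2v}2+\int y\,g(vy)\,\Pi(dy),\qquad g(u)=\frac{u-\sin u+1-\cos u}{u}\ge\epsilon\min(u,2).
\]
On the other hand $|\ka'(iv)|\le m+\sigma^2v+\int y\min(vy,2)\Pi(dy)$. So $\theta\ka'(\theta)/\ka(\theta)$ is bounded on the imaginary axis. It is continuous and $O(1+|\theta|)$ on the closed half-plane, and hence bounded there by the Phragm\'en--Lindel\"of principle.

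The function $v\mapsto\Im\ka(\alpha+iv)$ has derivative $\Re\ka'\ge m$, so $\Gamma_\alpha$ is a graph over the imaginary axis. The set $\Omega_\alpha$ is open, connected and disjoint from $\Gamma_\alpha$, and $\Omega_\alpha\cup\Gamma_\alpha$ is closed by (\ref{univ}). Thus $\Omega_\alpha$ is a component of $\C\setminus\Gamma_\alpha$. It contains all large positive numbers, so it is the right-hand one. \qed

\subsection{Proof of Lemma \ref{LW}}
For $\beta>\Phi(|q|)$, Laplace inversion gives the absolutely convergent integrals
\begin{equation}\label{AB}
\begin{split}
W^{(q)}(x)-W^{(0)}(x)&=\frac1{2\pi i}\int_{(\beta)}\frac{q\,e^{zx}\,dz}{\ka(z)(\ka(z)-q)},\\
(W^{(q)}*h)(x)&=\frac1{2\pi i}\int_{(\beta)}\frac{e^{zx}\,\widehat h(z)}{\ka(z)-q}\,dz .
\end{split}
\end{equation}
We first estimate these integrals on a fixed line $\Re z=\beta>0$, for all $q$ such that $|\ka(z)-q|\ge m\alpha/2$ on that line. If $z_0$ minimises $|\ka(z)-q|$ on the line, then (\ref{univ}) gives
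\begin{equation}\label{low}
|\ka(z)-q|\ge\tfrac m2\max(\alpha,|z-z_0|).
\end{equation}
On the part $|z|\le2|q|/m$, write the first integrand as $e^{zx}[(\ka-q)^{-1}-\ka^{-1}]$. By (\ref{low}) this part contributes at most $Ce^{\beta x}\log(2+|q|)$. On the rest of the line the integrand is at most $2|q|e^{\beta x}/(m|z|)^2$, which contributes at most $Ce^{\beta x}$.

Also by (\ref{low}), $(\ka-q)^{-1}$ is bounded in $L^2$ of the line. It tends to $0$ locally uniformly as $|q|\to\infty$. Since $\widehat h\in L^2$ on the line, the second integral tends to $0$.

(i) If $q\notin\Omega_\alpha$, the integrands have no poles in $\Re z>\alpha$, so (\ref{AB}) holds with $\beta=2\alpha$. For $z$ on this line, the segment from $q$ to $\ka(z)$ meets $\Gamma_\alpha$. Hence $|\ka(z)-q|\ge m\alpha$, and the estimates apply.

(ii) Let $q=\ka(\theta)$ with $\Re\theta\ge\alpha$, and move both lines to $\beta=\alpha/2$, where the estimates apply. The residues at $z=\theta$ are $e^{\theta x}/\ka'(\theta)$ and $\widehat h(\theta)e^{\theta x}/\ka'(\theta)$, and they cancel in (\ref{res}). What is left is $O(|\theta|^{-1}\log(2+|q|))+o(1)$. This tends to $0$ because $|q|\le C(1+|\theta|^2)$. \qed

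\subsection{Proof of Lemma \ref{Lspine}}
Drop the index $k$ and put $u_\theta(\mu)=\mu/(\mu+\theta)$. The set $E$ contains the closed first quadrant, and it is closed by Fatou's lemma. Let $R\ge1$, $\theta\in E$ and $|\theta|\le R$. We have $N(0,2R]\le CR$, and $1-|u_\theta|^2\le2R/\mu$. So $A(\theta)\ge0$ implies
\begin{equation}\label{L2}
\int_{(0,2R]}|u_\theta|^2\,dN\le CR .
\end{equation}
For $z,w\in E$ we have $\ka(z)-\ka(w)=(z-w)Q(z,w)$, where
\[
Q(z,w)=m+\frac{\sigma^2}2(z+w)+\int(1-u_zu_w)\,dN .
\]
If $z_j\to z$ in $E\cap\{|\theta|\le R\}$, then $u_{z_j}\to u_z$ $N$-almost everywhere. By (\ref{L2}) the convergence also holds weakly in $L^2((0,2R],N)$. On $(2R,\infty)$ dominated convergence applies, if $|w|\le R$. Hence $Q(\cdot,w)$ and $\ka$ are continuous on $E$. This proves (ii), since $Q(w,w)=A(w)$ for real $w$ and the $\ka_j$ differ by linear terms.

(i) Expanding the square shows that
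\begin{equation}\label{ReQ}
2\Re Q(z,w)=A(z)+A(w)+\int|u_z-\overline{u_w}|^2\,dN .
\end{equation}
If $z\ne w$ in $E$, then $z\ne\overline w$, so (\ref{ReQ}) is positive when $N\ne0$. When $N=0$, $Q(z,w)=0$ forces $z=w=-m/\sigma^2$. So $\ka$ is one-to-one on $E$. Taking $w=0$ gives $\Re(\ka(z)/z)\ge m/2$, so $\ka$ is proper on $E$. It is therefore a homeomorphism onto a closed subset of $\{\Im q\ge0\}$. The part of this subset in $\{\Im q>0\}$ is the image of the nonempty open set $\{\Im\theta>0,\ \Im\ka(\theta)>0\}$, so it is open. By connectedness it is the whole open half-plane, and (i) follows.

(iii) The upper bound follows from $\Re(\ka(z)/z)\ge m/2$. By (\ref{L2}), $|Q(\theta,0)|\le C(1+|\theta|)$ on $E$, which gives the lower bound. Let $|N|$ be the mass of $N$, and let $|\theta|\to\infty$ in $E$. If $|N|=\infty$, then $\Re Q(\theta,0)\to\infty$ by (\ref{ReQ}) and Fatou's lemma. If $|N|<\infty$, then $\int|u_\theta|^2dN\le m+|N|+\sigma^2|\theta|$. For $\sigma>0$ this gives $Q(\theta,0)=\sigma^2\theta/2+O(|\theta|^{1/2})$. For $\sigma=0$ it gives $u_\theta\to0$ weakly, so $Q(\theta,0)\to m+|N|$. Therefore
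\[
\frac{\ka_j(\theta)}{\ka(\theta)}=1+\frac{m_j-m}{Q(\theta,0)}
\]
tends either to $1$ or to $(m_j+|N|)/(m+|N|)$.

(iv) For $-\gamma\in E$ with $\gamma>0$ we have $\ka(-\gamma)\le-m\gamma/2$ and
\[
\ka_n'(-\gamma)+\frac{\ka_n(-\gamma)}{\gamma}=-\gamma\Big(\frac{\sigma^2}2+\int\frac{\mu\,N(d\mu)}{(\mu-\gamma)^2}\Big)<0 .
\]
So $\ka_n'(-\gamma)<0$ if $\ka_n(-\gamma)=s$. Also $\ka_n'(0)=m_n\ne0$. By (ii), the roots of $\ka_n=s$ in $E\cap(-\infty,0]$ are isolated. They form a closed set, which is bounded by (iii), so it is finite. \qed

\subsection{Proof of Lemma \ref{LSt}}
Write $\Phi=\Phi_k$, $\Delta=p_k-p_n$ and $L(q)=H_k(\Phi(q))$. By reflection, $L$ is analytic off $(-\infty,0]$. Note that $\ka_n(\Phi(q))=q-\Delta\Phi(q)$, and that for real $q$ this can equal $s$ only if $\Phi(q)$ is real. So by $(I_{k+1})$, $L$ is continuous on $\{\Im q\ge0\}$ outside a finite set $Z$. This set consists of $0$ and the points $\ka_k(-\gamma)$, with $\gamma$ as in Lemma \ref{Lspine}(iv). Moreover, $L(-r)$ is real for $r\notin\Sigma_k$, $-r\notin Z$.

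{\it Behaviour at infinity.} If $\Re q\ge1$, then $\Re\Phi(q)>0$ by Lemma \ref{Lgeo}, so $|L(q)|\le C/|\Phi(q)|=O(|q|^{-1/2})$. The same bound holds on the negative half-line, by $(I_{k+1})$. In the quadrant between, $(I_{k+1})$ and Lemma \ref{Lspine}(iii) give $|L(q)|\le e^{C|q|}$ for large $|q|$. The Phragm\'en--Lindel\"of principle, applied to $q^{1/2}L(q)$ in this quadrant outside a large disc, shows that $L(q)=O(|q|^{-1/2})$ uniformly.

{\it Behaviour at $q_0\in Z$.} By (\ref{V}) and $(I_{k+1})$, near $q_0$ the function $L$ is a finite sum of terms $G(\Phi(q),q)/\ell(q)$. Here $G$ is analytic near the real point $(\Phi(q_0),q_0)$ and real for real arguments, and $\ell(q)$ is one of
\[
1,\qquad q,\qquad \Phi(q),\qquad q-\Delta\Phi(q)-s .
\]
By Lemma \ref{Lspine}(ii) and (iv), $(q-q_0)/\ell(q)$ has a finite real limit as $q\to q_0$. Hence so has $(q-q_0)L(q)$. At $q_0=\ka_k(-\gamma)$ this limit is $w_k(\gamma)U_{k+1}(-\gamma)$, which vanishes unless $\gamma\in\mathcal G_k$. At $q_0=0$ it is $0$, because $\theta H_k(\theta)\to h_k(\infty)=0$ as $\theta\downarrow0$.

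For real $q$ near $q_0$ we have $|\Im G|\le C\Im\Phi(q)\le C|\ell(q)|$, and so
\[
|\Im(G/\ell)|\le C\big(1+|\Im(1/\ell)|\big).
\]
The function $\Im(1/\ell)$ has constant sign on the real axis. Since $1/\ell=O(|q-q_0|^{-1})$, Cauchy's theorem on the half-annulus $\eta<|q-q_0|<\eta_0$ bounds its integral over the two real segments, uniformly in $\eta$. So $\Im(1/\ell)$ and $\Im L$ are integrable near $q_0$. With the bound at infinity, this gives $\int|M_k|(dr)/(1+r)<\infty$.

{\it Cauchy's formula.} Apply it to $L$ on a large disc, slit along $(-\infty,0]$, with small discs around the points of $Z$ removed. In the limit the large circle contributes nothing. The small circles give the atoms of $M_k$, and the two sides of the slit give $-\pi^{-1}\int_0^\infty(q+r)^{-1}\Im L(-r)\,dr$. This is (\ref{St}). \qed

\end{document}
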